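\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\order}{{\mathcal O}}
\newcommand{\vJ}{\boldsymbol{J}}
\newcommand{\vB}{\boldsymbol{B}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}
\letter{Optimal on-line learning with structurally unrealizable
restricted training sets}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine exactly the smallest generalization error that a perceptron with
$N$ inputs can reach by on-line learning from $\alpha N$ recycled examples. The
optimum is taken over all time-dependent rules that are Lipschitz in the student
field. The teacher may have any piecewise constant transfer function, such as a
reversed wedge. We prove that an on-line student, although it stores nothing but
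its weights, can reproduce first-order algorithms with memory in $\order(N)$
steps. Its best overlap with the teacher is therefore that of Bayesian message
passing, given by the smallest fixed point of a scalar map whose first iterate
is the best Hebbian result. For almost every $\alpha$ we construct a rule with
excess error $\order(\ln t/t)$, without assuming convexity, and we obtain the
field distribution and training error of the state of maximal overlap. Below the
first spinodal we solve the entire trajectory of a slowly annealed non-linear
rule. Near the wedge width where the Hebbian signal $\rho_a$ vanishes, learning
sets in sharply at $\alpha|\rho_a|=\sqrt{\pi}/(4\ln 2)$, whereas Hebbian learning
needs $\alpha$ of order $\rho_a^{-2}$.
\end{abstract}

The statistical mechanics of on-line learning is simplest when each example is
used only once. The fields are then Gaussian, and one can both solve the dynamics
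of a given rule and find the best of all rules \cite{KC92,INK98}. When a set of
$p=\alpha N$ examples is recycled, the weights become correlated with the data
and both tasks are much harder. Hebbian learning was solved explicitly in
\cite{Rae}, and Inoue and Coolen \cite{IC} extended the solution to a reversed
wedge teacher, which the student cannot realize. Other rules were treated by
dynamical replica theory \cite{CS} and by generating functionals \cite{HC}. For
smooth rules, mean-field equations of the latter type have now been proved
\cite{FW}. They involve two-time kernels, their long-time analysis is left open
in \cite{FW}, and they do not say how well the best rule performs.

A bound comes from another direction. Among first-order algorithms, Bayesian
approximate message passing (AMP) \cite{OW,Rangan} has the largest overlap with
the teacher \cite{CMW,MW}. However, AMP keeps a variable for each example in
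order to cancel its reaction field, and an on-line student has no such memory.
Standard gradient methods have been seen to stay well below the bound \cite{MW}.
One also knows cost functions designed to have a minimum with Bayesian
performance \cite{KC96,AG,Aubin}. These are convex for log-concave teachers. For
a non-monotonic teacher they need not be, and there is then no guarantee that a
student can reach the minimum. In this letter we prove that on-line learning
nevertheless attains the bound, for every piecewise constant teacher and every
$\alpha$. We thereby find the exact optimum over on-line rules, equation
(\ref{opt}), and replace the Hebbian formulae of \cite{IC} by their counterparts
(\ref{conv})--(\ref{traj}) for optimal non-linear rules.

The student has weights $\vJ\in\mathbb R^N$ and output ${\rm sgn}(x)$, where
$x=\vJ\cdot\vxi$ and $\vxi$ is uniform on $\{-1,1\}^N$. The teacher has weights
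$\vB$, with $\vB^2=1$ and $\max_i|B_i|=\order(N^{-1/2})$. It gives the output
$T=\pm1$ with probability $P(T|y)$, where $y=\vB\cdot\vxi$. We assume that
$P(T|y)$ is a step function of $y$ with finitely many steps, and that each output
is possible on some interval. Our main example is the reversed wedge
$T={\rm sgn}[y(a-y)(a+y)]$. The training set consists of $p=\alpha N$ independent
pairs $(\vxi^\mu,T^\mu)$.

Let $Q=\vJ^2$, $R=\vB\cdot\vJ$ and $r=R/\sqrt Q$. We write $Dz$ for the standard
Gaussian measure and $H(u)=\int_u^\infty Dz$. If $Q$ has a positive limit and
$\max_i|J_i|\to0$, the central limit theorem gives the generalization error
\begin{equation}
E_g=E(r)\equiv\sum_T\int\! Dy\,P(T|y)\,H\Big(\frac{Try}{\sqrt{1-r^2}}\Big).
\label{Eg}
\end{equation}

We consider all on-line rules of the form
\begin{equation}
\fl \vJ(\ell+1)=\Big(1-\frac{\gamma_t(Q)}{N}\Big)\vJ(\ell)
+\frac1N F_t\big(\vJ(\ell)\cdot\vxi^{\mu(\ell)},T^{\mu(\ell)}\big)\,
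\vxi^{\mu(\ell)},\qquad \vJ(0)=0,
\label{rule}
\end{equation}
where $t=\ell/N$ and the $\mu(\ell)$ are independent and uniform on
$\{1,\ldots,p\}$. The functions $F_t$ and $\gamma_t$ do not depend on $N$.
Uniformly on bounded time intervals, $F_t$ is Lipschitz in $x$, and $\gamma_t$ is
Lipschitz in $Q$ and constant for large $Q$. Both $F_t/(1+|x|)$ and $\gamma_t$
are piecewise continuous in $t$ in the supremum norm. The class includes the Hebb
rule $F=\eta T$, Adaline, AdaTron and stochastic gradient descent on any cost
with bounded second derivative. Limits $N\to\infty$ are in probability and at
fixed $t$, and $C$ denotes constants independent of $N$.

Two averages have to be dealt with. We begin with the average
$\bra\cdots\ket_\Omega$ over the order of presentation. Give $\mathbb R^p$ the
norm $|\vw|^2=N^{-1}\sum_\mu w_\mu^2$ and define $(X\vJ)_\mu=\vJ\cdot\vxi^\mu$,
so that the adjoint is $X^*\vw=N^{-1}\sum_\mu w_\mu\vxi^\mu$. Fix a training set
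with $\|X\|\le K$. For $K=2+\sqrt\alpha$ this holds with probability tending to
one \cite{YBK}. It implies $|\vxi^\mu|^2\le K^2N$, even for non-binary inputs. If
$\vw(\ell)$ depends only on the draws before step $\ell$, then
\begin{equation}
\fl \Big\bra\Big|\sum_\ell\Big[\frac1N w_{\mu(\ell)}(\ell)\vxi^{\mu(\ell)}
-\frac1pX^*\vw(\ell)\Big]\Big|^2\Big\ket_\Omega
\le\frac{K^2}{p}\sum_\ell\bra|\vw(\ell)|^2\ket_\Omega ,
\label{mart}
\end{equation}
because the terms in square brackets are martingale differences.

On a bounded time interval, (\ref{mart}) gives
$\bra|\vJ(\ell)|^2\ket_\Omega\le CN^{-1}\sum_{\ell'<\ell}
(1+\bra|\vJ(\ell')|^2\ket_\Omega)$, so this mean square is bounded by Gronwall's
lemma. A second use of (\ref{mart}) gives
$\bra|\vJ(\ell)-\vJ(\ell')|^2\ket_\Omega\le C|\ell-\ell'|/N$. As in \cite{FW},
we now cut time into blocks of length $\Delta$, and within each block we freeze
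the rule, the fields and the decay term at their initial values. At the block
boundaries the frozen process obeys
\begin{equation}
\bar{\vJ}_{j+1}=(1-\Delta\gamma_{j\Delta})\bar{\vJ}_j
+X^*[\,k_j\,F_{j\Delta}(X\bar{\vJ}_j,T)\,].
\label{block}
\end{equation}
Here functions and products act example by example, and $k_{j\mu}$ counts the
presentations of example $\mu$ in block $j$. Let $\epsilon_\ell$ be the largest
mean square distance between the two processes up to step $\ell$. The preceding
bounds give
$\epsilon_\ell\le o(1)+CN^{-1}\sum_{\ell'<\ell}\epsilon_{\ell'}$ as
$\Delta\to0$. Hence $\epsilon_\ell\to0$, uniformly for large $N$.

At fixed $\Delta$ we may replace the $k_{j\mu}$ by independent Poisson variables
of mean $\Delta/\alpha$, cut off at a high level. To couple the two sets of
counts, use a Poisson number of draws in each block. The mean square change of
$k_{j\mu}$ is then arbitrarily small for large $N$ and large cut-off. So is that
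of each $\bar{\vJ}_j$, by induction, since the counts in block $j$ are
independent of $\bar{\vJ}_j$.

For the average over training sets we use a known theorem. By a {\em programme}
we mean a finite recursion
\begin{equation}
\fl \vh_{j+1}=X^*\vw_j+\sum_{i=1}^jc_{ji}\vh_i,\qquad
\vw_j=\phi_j(X\vh_1,\ldots,X\vh_j,T,k),\qquad j=0,1,\ldots
\label{prog}
\end{equation}
The $\phi_j$ are Lipschitz in the fields, and the marks $k^\mu$ are finitely
valued, identically distributed, and independent of each other and of the data.
A programme is a first-order algorithm which remembers all earlier fields of
every example. We call it smooth if $\phi_j$ is instead a smooth function, with
bounded derivatives, of the fields, $y$ and the output noise.

The state evolution theorem \cite{Han} (see also \cite{CMW,Dandi}) says the
following about a smooth programme. Put $\vh_0=\vB$ and $h_0=(1,0)$. Define pairs
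$h_j=(R_j,u_j)$, each consisting of a number and a random variable, by
\begin{equation}
h_{j+1}=(0,w_j)+\alpha\sum_{i=0}^j
\Big\bra\frac{\partial w_j}{\partial\omega_i}\Big\ket h_i
+\sum_{i=1}^jc_{ji}h_i .
\label{SE}
\end{equation}
Here $\omega_0=y,\omega_1,\ldots$ are centred Gaussians, independent of marks and
output noise, with $\bra\omega_i\omega_j\ket=R_iR_j+\alpha\bra u_iu_j\ket$, and
$w_j$ is $\phi_j$ evaluated at the fields $\omega_i+u_i$. Then
$\vh_i\cdot\vh_j\to\bra\omega_i\omega_j\ket$. The empirical distribution of the
fields $X\vh_i$, jointly with marks and noise, converges with its second moments
to that of the $\omega_i+u_i$. In the same sense the components of
$\sqrt N(\vh_j-R_j\vB)$ become Gaussian, so that the largest component of $\vh_j$
tends to zero.

It pays to write (\ref{SE}) in operator form, in the spirit of
\cite{Yang,Chizat}. Take a probability space with independent standard Gaussians
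$y,\chi_1,\chi_2,\ldots$, the output noise and the marks. Among the marks we
include a Poisson process $k(t)$ of rate $1/\alpha$. Give $L^2$ the scalar
product $u\cdot v=\alpha\bra uv\ket$, and choose an orthonormal basis $\{e_n\}$.
Let $\cH=\mathbb R\oplus L^2$ and $B=(1,0)$. For $J=(R,u)\in\cH$ define
\begin{equation}
\fl WJ=Ry+\sum_n(u\cdot e_n)\chi_n,\qquad XJ=WJ+u,\qquad
X^*w=(0,w)+W^*w .
\label{ops}
\end{equation}
The variables $WJ$ are jointly Gaussian, with $\bra WJ\,WJ'\ket=J\cdot J'$, and
$\|X\|\le1+\sqrt\alpha$. If $w$ depends on the Gaussians only through the $WJ$
with $J$ in a closed subspace, then $W^*w$ lies in that subspace. Gaussian
integration by parts identifies the middle term of (\ref{SE}) with $W^*w_j$. So
the limit of a programme is found by running the same programme in $\cH$. We use
light symbols for these limits.

In this form the theorem extends to all programmes, by induction on $j$. Suppose
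that $\vh_1,\ldots,\vh_j$ are approximated arbitrarily well by smooth programmes,
both for $N\to\infty$ and in $\cH$. Their fields then converge with second
moments. As a function of the fields, $y$ and the noise, $\phi_j$ is almost
surely continuous and grows at most linearly. We can therefore replace it by a
smooth function of compact support with an arbitrarily small change of $\vw_j$ in
norm. Replacing its arguments by their approximants and applying the bounded
operator $X^*$ completes the step.

The theorem now applies to (\ref{block}), with $k_j=k(j\Delta+\Delta)-k(j\Delta)$
and with the argument $Q$ of $\gamma$ replaced, block by block, by its limit. The
cut-off on $k_j$ is removed in $\cH$ by the same estimate as before. Distances in
$\cH$ are limits of distances at finite $N$, so the frozen processes with
$\Delta=2^{-n}$ converge, locally uniformly in $t$, to a continuous curve $J(t)$
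in $\cH$. Thus for every rule (\ref{rule})
\begin{equation}
Q\to Q(t)=|J(t)|^2,\qquad R\to R(t)=B\cdot J(t),
\label{limit}
\end{equation}
and the distribution of $(x,y,T)$ over the training set tends to that of
$(XJ(t),y,T)$. Overlaps with programme vectors converge likewise. Also
$\max_i|J_i|\to0$, so (\ref{Eg}) holds whenever $Q(t)>0$.

As a check, take the Hebb rule with constant $\gamma$ and a reversed wedge
teacher, and put $\rho_a=\bra yT\ket=\sqrt{2/\pi}\,(1-2{\rm e}^{-a^2/2})$. Then
\[
J(t)=\Big(\frac{\eta\rho_a}{\gamma}(1-{\rm e}^{-\gamma t}),~
\eta T\!\int_0^t{\rm e}^{-\gamma(t-s)}dk(s)\Big),
\]
which reproduces the $Q(t)$ and $R(t)$ of \cite{IC} for $\vJ(0)=0$.

To optimize over rules we need some single-example quantities. Let $0\le q<1$ and
$V=1-q$. Write $y=\omega+\zeta$, with independent centred Gaussians of variances
$q$ and $V$, and put
\begin{equation}
\fl Z_q(\omega,T)=\int\! Dz\,P(T|\omega+z\sqrt V),\qquad
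g_q=\partial_\omega\ln Z_q,\qquad I(q)=\bra g_q^2\ket .
\label{Z}
\end{equation}
With $g'=\partial_\omega g$, the mean and variance of $y$ given $(\omega,T)$ are
\begin{equation}
m=\omega+Vg,\qquad \sigma^2=V\partial_\omega m=V+V^2g'>0 .
\label{post}
\end{equation}
The variance is bounded in $\omega$, locally uniformly in $q$. Indeed, if
$P(T|y)>0$ for large $y$, then $\sigma^2\le V/Z$ is bounded for $\omega\ge0$.
Otherwise $y$ has an upper bound $y_+$, and the conditional mean of $(y_+-y)^2$
decreases with $\omega$. The same argument applies for $\omega\le0$. Hence $g$ is
Lipschitz in $\omega$.

Since $\sum_TZ=1$, we have $\bra g|\omega\ket=0$ and $\bra g'\ket=-I$. From
$(\partial_q+\frac12\partial_\omega^2)Z=0$ we obtain
$(\partial_q+\frac12\partial_\omega^2)(Zg^2)=Zg'^2$, and therefore
$I'(q)=\bra g'^2\ket\ge I^2$. As $V\to0$ we have $\sigma^2/V\to1$ in probability,
because $P(T|y)$ is locally constant away from its steps. By Fatou's lemma
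$VI=1-\bra\sigma^2\ket/V$ then tends to zero. It follows that the sequence
\begin{equation}
q_0=0,\qquad q_{n+1}=\frac{\alpha I(q_n)}{1+\alpha I(q_n)}
\label{map}
\end{equation}
increases to a limit $q_*(\alpha)<1$, which is the smallest solution of
\begin{equation}
\frac{q}{1-q}=\alpha I(q)=\alpha\sum_T\int\! Dz\,
\frac{[\partial_\omega Z_q(z\sqrt q,T)]^2}{Z_q(z\sqrt q,T)} .
\label{fix}
\end{equation}

We first show that no rule has $r^2>q_*$. For programmes this is the bound of
\cite{CMW,MW}. We derive it in $\cH$ because the geometry will be needed later.
Start from $\cH_0=\{0\}$. Suppose that $\cH_n$ is a closed subspace, and that the
projection $J_n$ of $B$ on it has $|J_n|^2=q_n$. Let $\cF_n\subset L^2$ consist
of the functions of $T$, the marks and the $WJ$ with $J\in\cH_n$. Define
\[
g_n=g_{q_n}(WJ_n,T),\qquad \cH_{n+1}=\{(w\cdot g_n,w):~w\in\cF_n\}.
\]
As $|g_n|^2=\alpha I(q_n)$, the vector $J_{n+1}=(q_{n+1},(1-q_{n+1})g_n)$ lies in
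$\cH_{n+1}$, and $B-J_{n+1}\propto(1,-g_n)$ is orthogonal to $\cH_{n+1}$. So
$J_{n+1}$ is the next projection, and $|J_{n+1}|^2=q_{n+1}$.

For $w\in\cF_n$ we have $W^*w\in\cH_n+\mathbb RB$. The Gaussian $W(B-J_n)$ is
independent of $W\cH_n$ and the marks, so (\ref{post}) gives
$W^*w\cdot(B-J_n)=(1-q_n)\,w\cdot g_n$. Therefore
\begin{equation}
W^*w\in(w\cdot g_n)B+\cH_n\qquad{\rm for}~w\in\cF_n .
\label{stein}
\end{equation}
If $\cH_{n-1}\subset\cH_n$ and $w\in\cF_{n-1}$, then (\ref{stein}) holds at both
levels. Since $B\notin\cH_n$, this forces $w\cdot g_{n-1}=w\cdot g_n$, so that
$\cH_n\subset\cH_{n+1}$. The spaces are thus nested, and we have
$X\cH_n\subset\cF_n$ and $X^*\cF_n\subset\cH_{n+1}$.

Consequently every programme vector, and every on-line state $J(t)$, lies in the
closure of $\bigcup_n\cH_n$. The projection of $B$ on this closure is
$J_*=\lim J_n$, with $|J_*|^2=q_*$. Hence $R(t)=J_*\cdot J(t)$, and $q_*-r^2(t)$
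is the squared distance of $J_*$ from the line through $J(t)$. In particular
\begin{equation}
0\le q_*-r^2(t)\le|J(t)-J_*|^2 .
\label{bound}
\end{equation}

The $J_n$ are themselves produced by a programme without marks, which is Bayesian
AMP. Indeed $W^*g_n$ lies in the span of $B$ and $J_n$, and is orthogonal to
$J_n$ because $\bra g|\omega\ket=0$. By (\ref{stein}) it equals
$\alpha I(q_n)(B-J_n)$. With $g_{-1}=0$ this gives
\begin{equation}
\fl J_{n+1}=(1-q_{n+1})X^*g_n+q_{n+1}J_n,\qquad
g_n=g_{q_n}\big(XJ_n-(1-q_n)g_{n-1},T\big).
\label{amp}
\end{equation}
Letting $n\to\infty$, and writing $q=q_*$, $\omega=WJ_*$ and $g=g_q(\omega,T)$,
we find
\begin{equation}
J_*=(q,Vg),\qquad XJ_*=m(\omega,T),\qquad X^*g=J_* .
\label{star}
\end{equation}

An on-line student cannot carry out (\ref{amp}) as it stands, since it has
nowhere to keep the $p$ numbers $g_{n-1}$. Our central observation is that it can
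recompute them when they are needed. It adds a very large multiple of a vector
$\vh$ to its weights, so that its fields display $X\vh$. It then learns from these
fields, and afterwards subtracts the large term again. Undoing a computation to
recover one's storage is an idea from reversible computing \cite{Bennett,BC}.
Stochastic gradient descent is known to emulate algorithms in specially built
large networks \cite{AS}. Here only the $N$ weights of the perceptron are
available.

Fix $\alpha$ and $K$, and consider all training sets with $\|X\|\le K$, random or
not, for all $N$. Let $\vh$ be a uniformly bounded vector-valued function of the
training set. We call $\vh$ {\em accessible} if for every real $c$ and every
$L,\epsilon>0$ there is a rule, with $\gamma=0$ and of finite integer duration,
with the following property. For every such training set and every starting point
$|\vJ|\le L$, it ends within $\epsilon$ of $\vJ+c\vh$ with probability at least
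$1-\epsilon$. Rules can be run in succession, so the accessible vectors form a
linear space. This space contains $0$ and is closed under uniform limits.

Let $\vh$ be accessible, and let $G(x,T)$ be bounded and Lipschitz in $x$. We
claim that $X^*G(X\vh,T)$ is accessible. Absorb $c$ into $G$ and use three
stages, allowing each an error and a failure probability of $\epsilon/3$. The
first stage adds $s\vh$, with $s$ large. The second runs
\begin{equation}
F(x,T)=\frac{\alpha}{n}\,G\Big(\frac xs,T\Big)
\label{stage}
\end{equation}
for $nN$ steps. As $G$ is bounded, (\ref{mart}) shows that
$\bra|\vJ(\ell)-s\vh|^2\ket_\Omega\le C$ throughout this stage, with $C$
independent of $s$ and $n$. So $G(X\vJ(\ell)/s,T)$ differs from $G(X\vh,T)$ by
$\order(1/s)$ in root mean square. By (\ref{mart}) again, the total displacement
in the second stage is
\[
X^*G(X\vh,T)+\order(s^{-1})+\order(n^{-1/2})
\]
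in root mean square. We fix $s$ and $n$ so large that Chebyshev's inequality
gives the required accuracy. The third stage adds $-s\vh$, which is possible
because it starts in a ball whose radius is now fixed. This proves the claim.

Next let $\vh_1,\ldots,\vh_j$ be accessible, and let $\phi$ be bounded and
continuous. For each $T$ there is a trigonometric polynomial $\tilde\phi$ which
is within $\epsilon$ of $\phi$ on $[-M,M]^j$ and is bounded everywhere by
$\sup|\phi|+\epsilon$. Evaluating both functions on the fields $X\vh_i$, we have
\[
|\phi-\tilde\phi|^2\le\alpha\epsilon^2
+(2\sup|\phi|+\epsilon)^2\frac{K^2}{M^2}\sum_i|\vh_i|^2,
\]
which can be made uniformly small. Each term of $\tilde\phi$ has the form
$G(X\vh,T)$, with $\vh$ a linear combination of the $\vh_i$. Hence
$X^*\phi(X\vh_1,\ldots,X\vh_j,T)$ is accessible. By induction, {\em the output of
any programme without marks and with bounded $\phi_j$ can be reached to any
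accuracy by an on-line rule, in a time $t$ independent of $N$, on every training
set with $\|X\|\le K$.}

We apply this to (\ref{amp}), with its functions cut off at a high level. By
dominated convergence the cut-off changes $J_n$ arbitrarily little. There are
therefore rules which bring $J(t)$ arbitrarily close to $J_*$. Continuing with
$F=1$ and $\gamma=0$ keeps $R$ fixed while $Q\to\infty$, so all smaller positive
values of $r$ occur too. The same rule applied from the start gives $r=0$, and
the substitution $F(x,T)\to-F(-x,T)$ reverses the sign of $r$. Together with
(\ref{bound}) this proves our main result. {\em For every $\alpha>0$, the infimum
of the generalization error over all rules (\ref{rule}) and all times with
$Q(t)>0$ is}
\begin{equation}
E_g^{\rm opt}(\alpha)=\min_{r^2\le q_*(\alpha)}E(r),
\label{opt}
\end{equation}
{\em where $q_*(\alpha)$ is the smallest solution of (\ref{fix}).}

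For the reversed wedge we have $Z_q(\omega,-1)=Z_q(-\omega,1)$, with
\[
Z_q(\omega,1)=H\Big(\frac{-\omega}{\sqrt V}\Big)
-H\Big(\frac{a-\omega}{\sqrt V}\Big)+H\Big(\frac{a+\omega}{\sqrt V}\Big),
\]
and differentiation of (\ref{Eg}) leads to
\[
E(r)=\frac12-\frac1\pi\int_0^r\!\frac{ds}{\sqrt{1-s^2}}
\Big[1-2{\rm e}^{-a^2/[2(1-s^2)]}\Big].
\]
Here $I(0)=\rho_a^2$. Hebbian learning with any schedule stays in $\cH_1$, so it
has $r^2\le q_1=\alpha\rho_a^2/(1+\alpha\rho_a^2)$. This is the value given by
the solution of \cite{IC} for $t\to\infty$ and $\gamma\to0$. The best Hebbian
overlap is thus only the first iterate of (\ref{map}), and $q_*>q_1$ whenever
$\rho_a\ne0$.

The global minimum of $E(r)$ is at $r=-\sqrt{1-a^2/(2\ln2)}$ for
$0<a<a_{c1}\approx0.8$, and at $r=1$, where $E=2H(a)$, for $a>a_{c1}$
\cite{INK97}. In the first case (\ref{opt}) equals this minimum as soon as
$q_*\ge1-a^2/(2\ln2)$. In the second, let $\rho_a\neq0$ and $\alpha\to\infty$, so
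that $V\to0$. Substituting $\omega=y_0+s\sqrt V$ near each step
$y_0\in\{0,\pm a\}$ gives $I\simeq c_0(1+2{\rm e}^{-a^2/2})/\sqrt V$, with
$c_0=(2\pi)^{-3/2}\int ds\,{\rm e}^{-s^2}/[H(s)H(-s)]$. Since
$E(\sqrt q)-E(1)\simeq\sqrt V/\pi$, we obtain
\[
E_g^{\rm opt}-2H(a)\simeq\frac{1}{\pi c_0(1+2{\rm e}^{-a^2/2})\,\alpha},
\]
where $1/(\pi c_0)\approx0.442$ is the Bayesian constant of \cite{OH}. The
Hebbian excess error is at best of order $\alpha^{-1/2}$.

The contrast is greatest near $a_{c2}=\sqrt{2\ln2}$, where $\rho_a$ vanishes. At
$a=a_{c2}$ itself $q_*=0$, and every rule has $E_g=\frac12$. Nearby, write
$I=\bra\psi'^2/(1-\psi^2)\ket$ with $\psi(\omega)=\bra T|\omega\ket$. The Hermite
expansion of $\bra\psi'^2\ket$ has non-negative terms and begins with
$\rho_a^2+\frac12\lambda_a^2q^2+\order(q^4)$, where
$\lambda_a=\bra T(y^3-3y)\ket\to-2\ln2\,\sqrt{2/\pi}$ as $a\to a_{c2}$. For small
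$q$ we have $|\psi'|\le|\rho_a|+C(q+\omega^2)$ and
$\psi^2/(1-\psi^2)\le C\omega^2{\rm e}^{C\omega^2}$. Hence, uniformly near
$a_{c2}$,
\[
\rho_a^2+{\textstyle\frac12}\lambda_a^2q^2\le I(q)\le
[1+\order(q)]\,(\rho_a^2+{\textstyle\frac12}\lambda_a^2q^2),
\]
with the lower bound valid for all $q$ and the upper bound for small $q$.

Now let $a\to a_{c2}$ at fixed $A=\alpha|\rho_a|$. If $\sqrt2|\lambda_a|A$ has a
limit below one, then $\alpha I(q)<q$ at $q=\sqrt2|\rho_a/\lambda_a|$, and so
$q_*\to0$. If the limit exceeds one, then
$\alpha I(q)\ge\sqrt2|\lambda_a|Aq$ excludes solutions of (\ref{fix}) below some
fixed $q$. Above this value $\alpha I\to\infty$, and so $q_*\to1$. Therefore
\begin{equation}
\lim_{a\to a_{c2}}E_g^{\rm opt}=\left\{
\begin{array}{ll}
1/2 & {\rm if}~~\alpha|\rho_a|<\sqrt\pi/(4\ln2),\\
2H(a_{c2})\quad & {\rm if}~~\alpha|\rho_a|>\sqrt\pi/(4\ln2).
\end{array}\right.
\label{thr}
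\end{equation}
On-line learning jumps here from random guessing to the smallest possible value
of $E(r)$. Hebbian learning has $q_1\to0$ on both sides of the threshold.

So far each accuracy has required its own rule. We now construct a single rule
that converges to $J_*$, and find its field distribution. Assume $I(0)>0$, since
otherwise $J_*=0$. Then $q_*$ is the first point at which
$\hat\alpha(q)=q/[(1-q)I(q)]$ reaches $\alpha$. At this point
\begin{equation}
\frac{\hat\alpha'}{\hat\alpha}=\frac{1-\Lambda}{qV},\qquad
\Lambda\equiv\alpha V^2\bra g'^2\ket .
\label{AT}
\end{equation}
Thus $\Lambda\le1$, with equality only if $\alpha$ is a critical value of
$\hat\alpha$. By Sard's theorem the condition $\Lambda<1$, which is of de
Almeida--Thouless type, holds for almost every $\alpha$. We assume it from now
on, and put $q=q_*$.

Since $m$ increases strictly with $\omega$, we can define
\begin{equation}
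F^M(m(\omega,T),T)=g(\omega,T)\qquad{\rm for}~|\omega|\le M,
\label{FM}
\end{equation}
and continue $F^M$ by constants outside this range. For $M=\infty$ this is the
force derived from the cost function of \cite{KC96,AG,Aubin}. The function $F^M$
is Lipschitz and is bounded by $CM$ for $M\ge1$. Its slope is $1/V-1/\sigma^2$
inside the range. The cost is thus non-convex wherever $\sigma^2>V$, as happens
for the reversed wedge at large $\alpha$. We study the rule
\begin{equation}
F=\eta F^M,\qquad
\gamma=\frac{\eta}{\alpha}\big[1+\kappa(\min\{Q,4\}-q)\big],
\label{final}
\end{equation}
in which the term with $\kappa$ is a soft spherical constraint.

Write $J=J_*+\delta$, and define the random variable $\nu$ by
\[
F^M(XJ,T)-F^M(XJ_*,T)=(1/V-1/\nu)\,X\delta,
\]
with $\nu=\sigma^2$ where $X\delta=0$. Then
$0<\nu\le S\equiv\max\{V,\sup\sigma^2\}$, and $\nu\to\sigma^2$ in probability when
$\delta\to0$ and $M\to\infty$. The restoring force is measured by
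$\Psi=|\delta|^2+\alpha\bra(1/\nu-1/V)(X\delta)^2\ket$. We claim that there are
positive constants $c,\kappa,\epsilon_0,M_0$ such that
\begin{equation}
\Psi+\kappa(J_*\cdot\delta)^2\ge c|\delta|^2\qquad
{\rm for}~|\delta|\le\epsilon_0,~M\ge M_0 .
\label{stab}
\end{equation}
Local stability in related landscapes has been studied by other methods in
\cite{Cel,MS}.

To prove (\ref{stab}), put $\delta=(\delta_R,v)$, $z=W\delta$,
$\beta=(\nu-V)/V^2$ and $f=v-V\beta z$. We use the identity
$(1/\nu-1/V)(z+v)^2+v^2/V=f^2/\nu-\beta z^2$. Since
$\bra z^2\ket=|\delta|^2=\delta_R^2+\alpha\bra v^2\ket$ and
$\alpha\bra g'\ket=1-1/V$, it gives
\begin{equation}
\Psi=\alpha\bra f^2/\nu\ket+\delta_R^2/V
-\alpha\bra(\beta-\bra g'\ket)z^2\ket .
\label{Psi}
\end{equation}
If the claim were false, (\ref{stab}) would be violated along a sequence with
$\delta\to0$, $M\to\infty$, $\kappa\to\infty$ and $c\to0$. Rescale each $\delta$
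to unit length, keeping its $\nu$. As $\beta$ is bounded, $\Psi$ is bounded below.
Hence $J_*\cdot\delta\to0$ and $\limsup\Psi\le0$.

Along a subsequence we then have $\delta=b(B-J_*)+\delta_\perp+o(1)$, with $b$
fixed and $\delta_\perp$ orthogonal to $B$ and $J_*$. So $\delta_R\to bV$ and
$z=b\zeta+z_\perp+o(1)$, where $\zeta=y-\omega$ and $z_\perp$ is a centred
Gaussian independent of $(\omega,\zeta,T)$. Also $(\beta-g')z\to0$ in $L^2$,
because $\beta\to g'$ boundedly in probability and $z$ is a standard Gaussian. By
(\ref{post}), the first two moments of $\zeta$ given $(\omega,T)$ are $Vg$ and
$V+V^2(g'+g^2)$. With $U=\alpha V^2\bra g'g^2\ket$ we find
\[
\fl \alpha\bra(\beta-\bra g'\ket)z^2\ket\to b^2(\Lambda+U),\qquad
\alpha V\bra g\beta z\ket\to bU,\qquad
\alpha\bra\nu g^2\ket\to\alpha\bra\sigma^2g^2\ket=q+U>0 .
\]
Moreover $J_*\cdot\delta=q\delta_R+V\,g\cdot v\to0$ gives $g\cdot v\to-bq$, so
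that $g\cdot f\to-b(q+U)$. By the Cauchy--Schwarz inequality
$\liminf\alpha\bra f^2/\nu\ket\ge b^2(q+U)$. Equation (\ref{Psi}) now yields
\[
\liminf\Psi\ge b^2[(q+U)+V-(\Lambda+U)]=b^2(1-\Lambda),
\]
which forces $b=0$. But then $|v|\to1$ and $|V\beta z|\to\sqrt\Lambda$, so that
$\liminf\Psi\ge(1-\sqrt\Lambda)^2/S>0$. This contradiction proves (\ref{stab}).

Let $d(t)=|J(t)-J_*|^2$. In the recursion (\ref{block}), taken in $\cH$, split
$k_j$ into its mean $\Delta/\alpha$ and its fluctuation. The fluctuation is
independent of $T$ and of the fields of $\bar J_j$, of the mean increment and of
$J_*$. Its contribution to $\bar J_{j+1}$ is therefore orthogonal to these three
vectors, and has squared length at most $K^2\Delta\bra F^2\ket$. Summing over
blocks and letting $\Delta\to0$ gives, in integrated form,
\[
\dot d\le2\,\delta\cdot[\alpha^{-1}X^*F(XJ,T)-\gamma J]+K^2\bra F^2\ket .
\]
For the rule (\ref{final}) and $d\le1$, equation (\ref{star}) shows that the
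first term is $2\eta/\alpha$ times
\[
-\Psi-\kappa(2J_*\cdot\delta+d)(J_*\cdot\delta+d)
+X\delta\cdot[F^M(XJ_*,T)-g].
\]
The product multiplying $\kappa$ is at least $(J_*\cdot\delta)^2-\frac54d^2$.
Since $g$ is Lipschitz and $\omega$ has variance below one,
$|F^M(XJ_*,T)-g|^2\le C{\rm e}^{-M^2/2}$. We reduce $\epsilon_0$ so that
$\epsilon_0\le1$ and $5\kappa\epsilon_0^2\le c$. Then (\ref{stab}) gives
\begin{equation}
\dot d\le-\frac{c\eta}{\alpha}\,d+C\eta\,{\rm e}^{-M^2/2}+C\eta^2M^2
\qquad{\rm while}~d\le\epsilon_0^2 .
\label{ode}
\end{equation}

The complete rule has two parts. The construction based on (\ref{stage}) is used
once, to reach $d\le\epsilon_0^2/4$, after which the student waits until a large
time $t_0$. From then on it follows (\ref{final}), with $\eta=2\alpha/(ct)$ and
$M=\sqrt{2\ln t}$. By (\ref{ode}) the derivative of $t^2d$ is at most $C\ln t$,
so $d(t)\le d(t_0)\,t_0^2/t^2+C\ln t/t$. For $t_0$ large enough this bound stays
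below $\epsilon_0^2$, and hence holds for all $t\ge t_0$. With (\ref{bound}) we
conclude that
\begin{equation}
Q(t)\to q_*,\qquad R(t)\to q_*,\qquad q_*-r^2(t)=\order(\ln t/t).
\label{conv}
\end{equation}
If the minimum in (\ref{opt}) is at $r=\pm\sqrt{q_*}$, it is approached by this
rule or by its mirror image. A minimum at $r^2<q_*$ is reached in finite time, as
shown above. {\em For almost every $\alpha$ there is thus a single on-line rule
with $E_g(t)-E_g^{\rm opt}=\order(\ln t/t)$.}

Because $X$ is bounded, the fields of the rule just constructed converge in $L^2$
to $XJ_*=m(\omega,T)$. The student field of a training example therefore becomes
the conditional mean of its teacher field. A change of variables gives its
distribution:
\begin{equation}
P(x)=\sum_T\left.\frac{V\,Z_q(\omega,T)}{\sigma^2(\omega,T)}\,
\frac{{\rm e}^{-\omega^2/2q}}{\sqrt{2\pi q}}\,\right|_{m(\omega,T)=x},
\label{Px}
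\end{equation}
where a term is omitted if $x$ lies outside the range of $m(\cdot,T)$. This
distribution has no atom at $x=0$, so the training error tends to
\begin{equation}
E_t=\sum_T\int\! Dz\,Z_q(z\sqrt q,T)\,\Theta[-T\,m(z\sqrt q,T)] .
\label{Et}
\end{equation}
For $a=\infty$ we have $Tm>0$, and $E_t=0$. For $0<a<\infty$ the function
$m(\cdot,1)$ increases from $-\infty$ to $a$ and has a single zero $\omega_c$, so
that $E_t=2\int_{-\infty}^{\omega_c/\sqrt q}Dz\,Z_q(z\sqrt q,1)$.

Our last result is that below the first spinodal the stages (\ref{stage}) are not
needed, and the whole trajectory can be given in closed form. Suppose that
$\hat\alpha'>0$ on $[0,q_*]$. This is true for small $\alpha$. It is true for all
$\alpha$ if $a=0$ or $a=\infty$, since then $\sigma^2\le V$ and hence
$I'\le I/V$. We admit the examples in $n$ instalments. Give each example an
independent mark $\theta$, uniform on $[0,1]$. During the period $(i-1)n\le t<in$,
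for $i=1,\ldots,n$, use (\ref{final}) with
\[
q=q_*(\alpha i/n),\qquad \eta=1/n,\qquad M=\sqrt{2\ln n},
\]
and set $F=0$ whenever the example drawn has $\theta>i/n$.

Ignoring the examples with $\theta>\tau$ amounts to giving the teacher a third,
blank output, for which $g=0$ and $\sigma^2=V$. This replaces $I$ by $\tau I$ and
leaves the derivations above unchanged. Let $J_*^\tau$ be the resulting vector
(\ref{star}). For $\tau<\tau'$ it is a limit of programmes that are also allowed
at level $\tau'$. Hence $J_*^\tau\cdot J_*^{\tau'}=J_*^\tau\cdot B$, and
\[
|J_*^{\tau'}-J_*^\tau|^2=q_*(\alpha\tau')-q_*(\alpha\tau)\le C(\tau'-\tau).
\]
The constants in (\ref{stab}) can be chosen uniformly for $\tau\in[0,1]$. To see
this, let $\tau$ also vary along the sequence used in its proof, and pass to a
subsequence on which $\tau$ converges. Then $J_*$, $V$, $g$ and $\nu$ tend to the
values of $J_*$, $V$, $g$ and $\sigma^2$ at the limiting $\tau$. If this limit is
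positive, the proof is as before. If it is zero, then $\beta\to0$, and
(\ref{Psi}) gives $\liminf\Psi\ge1/S$ directly, with $S\ge1$ a bound for $\nu$
uniform in $\tau$.

Let $d_i$ be the squared distance from $J_*^{i/n}$ at the end of period $i$, with
$d_0=0$. The target moves by $\order(n^{-1/2})$ between periods, so (\ref{ode})
gives $\sqrt{d_i}\le{\rm e}^{-c/2\alpha}\sqrt{d_{i-1}}+C\sqrt{\ln n/n}$. For large
$n$ the student thus never leaves the region where (\ref{ode}) holds, and its
squared distance from the target is $\order(\ln n/n)$ at all times. Therefore,
uniformly for $0\le\tau\le1$ and at time $t=\tau n^2$,
\begin{equation}
\fl Q(t)=q_*(\alpha\tau)+\order\big(\sqrt{\ln n/n}\big),\qquad
R(t)=q_*(\alpha\tau)+\order\big(\sqrt{\ln n/n}\big).
\label{traj}
\end{equation}
For $\tau>0$ and $n\to\infty$, the field distribution and the training error of
the admitted examples are given by (\ref{Px}) and (\ref{Et}) with
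$q=q_*(\alpha\tau)$. In this limit the student has, at every moment, the largest
overlap that any rule (\ref{rule}) could extract from the examples admitted so
far.

To summarize, we have found the exact optimum of on-line learning with restricted
training sets for realizable, noisy and structurally unrealizable teachers, and
have shown that the lack of memory costs nothing in accuracy. The optimal rules
use the transfer function $P(T|y)$ and $\alpha$, but not $\vB$. The optimum refers
to $\vJ(0)=0$ and to $N\to\infty$ taken before $t\to\infty$, and our proof of the
bound does not cover rules that are discontinuous in $x$. The nested stages
(\ref{stage}) take a time which is independent of $N$ but may be very long. How
quickly an on-line student can reach the optimum beyond the first spinodal
remains an open question.

\end{document}
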